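# On the Endless Drift of Kinks in Fractional sine-Gordon Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time motion of a kink in the sine-Gordon equation with a Caputo time derivative of order $1<\beta<2$ and a Riesz space derivative of order $1<\alpha\le2$. Simulations have suggested that the velocity decays exponentially, that the kink stops, and that $\alpha$ hardly matters. We prove that, on the real line, the long-time behavior differs on all three counts. A moving kink never converges to a static one, whatever its initial speed. For small initial speeds we also find the exact law of its position $X(t)$. If $\alpha=2$, then $t\dot X\to a(\beta)$, with an explicit constant that is independent of the initial speed. This constant equals $1$ up to a critical order $\beta_c\in(4/3,7/5)$, beyond which the kink is propelled by its own memory. If $\alpha<2$, then $X$ grows like $t^{1/(1+\alpha+\beta)}$, with an explicit prefactor.

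## 1. Introduction

Fractional derivatives are a standard way to bring memory and long-range coupling into continuum models [1], and their effect on nonlinear waves has attracted much recent attention [2]. The sine-Gordon equation is a natural testing ground, since its kinks and breathers are explicit when the derivatives have integer order.

The computations of [3,4] showed that a Caputo derivative of order $1<\beta<2$ damps breathers. Bountis, Cantisán, Cuevas-Maraver, Macías-Díaz and Kevrekidis [5] then studied kinks numerically. They fitted the decreasing velocity by an exponential and concluded that the kink eventually stops. They also found the slowdown to be almost independent of the Riesz order $\alpha$.

Rigorous results concern neighboring problems. Static kinks for $\alpha<2$ were constructed in [6]. Sharp tails and stability of fractional $\phi^4$ kinks, with integer-order time derivatives, were obtained in [7]. Well-posedness and linear decay for $1<\beta<2$ are treated in [8,9]. For Caputo orders *below one*, a drag proportional to a power of the interface speed was derived formally in [10] and rigorously by De Gennaro [11]. Our constant $\kappa$ below is the analogue of his coefficient. Traveling fronts and slow motion in that range are studied in [12,13]. We know of no earlier theorem on kink motion for $1<\beta<2$, where the equation has no comparison principle and remembers the initial velocity.

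Our aim is to supply such theorems. We use the classical modulation decomposition (see, e.g., [14]) and the classical method of touching barriers. The new observation is that the effective equation for the kink *velocity* obeys a comparison principle, although the field equation does not.

Section 2 sets up the model. In section 3 we show that a kink of any speed cannot come to rest, and we reduce the motion of slow kinks to a scalar law with memory. Section 4 solves this law for the Laplacian, where the drift is logarithmic. Section 5 treats $\alpha<2$, where it is algebraic. Section 6 summarizes the results and their limits. The estimates for the field equation are proved in the Appendices.

## 2. Model Setup

For $1<\alpha\le2$ and $1<\beta<2$ we consider, on the real line,

$$\partial_t^\beta u=-Au-\sin u,\qquad A=(-\partial_x^2)^{\alpha/2},\qquad (u,u_t)|_{t=0}=(u_0,u_1).\tag{1}$$

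Set $\gamma=\beta-1$, $g(t)=t^{-\gamma}/\Gamma(1-\gamma)$, $k=-g'$ and $\mu=-k'$. The Caputo derivative is

$$\partial_t^\beta u=\int_0^tg(t-s)u_{ss}\,ds=g(t)\big(u_t(t)-u_1\big)+\int_0^t\big(u_t(t)-u_t(s)\big)k(t-s)\,ds.\tag{2}$$

The term $g(t)u_1$ acts as a slowly fading force that remains at the launch site.

Let $K$ be the increasing static kink from $0$ to $2\pi$ with $K(0)=\pi$. For $\alpha=2$ it is $4\arctan e^x$. For $\alpha<2$ it exists and is unique, $K'$ is even, and $K'\asymp(1+|x|)^{-1-\alpha}$ [6, Theorems 2.4 and 2.7].

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_*$ for the $H^{\alpha/2}$ norm, which controls the supremum norm. We also set

$$K_Y=K(\cdot-Y),\qquad m=\|K'\|^2,\qquad c(z)=\frac{\langle K',K_z'\rangle}{m}\in(0,1],\qquad\Phi(z)=\int_0^zc.$$

Throughout, $u_0-K$ and $u_1$ belong to $H^\infty=\bigcap_jH^j$. The solution is then global and unique (Appendix A).

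Given $\Lambda\ge1$, we call the data a *slow kink of speed* $v>0$ if $u_1=-v\psi$ and

$$\|u_0-K\|_{H^2}\le\Lambda v^2,\quad\langle u_0-K,K'\rangle=0,\quad\|\psi-K'\|_{H^1}\le\Lambda v,\quad0\le\psi\le\Lambda K'.\tag{3}$$

Up to reflection, this class contains both single-kink initial conditions of [5] when $v$ is small:

1. The kicked kink, $u_0=K$ and $\psi=K'$.
2. For $\alpha=2$, the boosted kink, $u_0=K(\gamma_0x)$ and $\psi=\gamma_0K'(\gamma_0x)$ with $\gamma_0=(1-v^2)^{-1/2}$.

For such data we define

$$f(Y)=\frac{\langle\psi,K_Y'\rangle}{m},\qquad\nu(t)=v(1+vt)^{\theta-1},\qquad\theta=\begin{cases}(1+\alpha+\beta)^{-1},&\alpha<2,\\0,&\alpha=2.\end{cases}$$

Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha,\beta,\Lambda$, unless stated otherwise. Limits as $t\to\infty$ are taken with the data fixed.

## 3. Caputo Derivative in Time, General Order in Space

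### 3.1. Kinks of arbitrary speed

We begin with a result that requires no smallness. It is proved in Appendix B.

**Theorem 1.** *If $\|u(t)-K_Y\|_*\to0$ as $t\to\infty$ for some $Y\in\mathbb R$, then $\langle u_1,K_Y'\rangle=0$. In particular, if $u_1\not\equiv0$ does not change sign, the solution converges to no static kink.*

This covers the kicked and boosted kinks at every nonzero speed, including the speed $0.2$ used in [5].

### 3.2. Slow kinks

We locate the kink by the condition $\langle u-K_X,K_X'\rangle=0$. It is convenient to measure its velocity and its recent path by

$$W(t)=-\frac{\langle u_t,K'_{X(t)}\rangle}{m},\qquad\xi(t)=\int_0^tW,\qquad y_t(\sigma)=\xi(t)-\xi\Big(t-\frac{\sigma}{W(t)}\Big),$$

where $\xi=0$ at negative times. The memory acts through the functional

$$\mathcal J[y]=\int_0^\infty\big[\sigma-\Phi(y(\sigma))\big]\mu(\sigma)\,d\sigma.$$

Since $c>0$, this functional is *decreasing* in $y$.

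**Theorem 2.** *There is $v_*(\alpha,\beta,\Lambda)>0$ such that, for data (3) with $0<v\le v_*$, there is a position $X\in C^1[0,\infty)$ with $X(0)=0$ and*

$$\|u(t)-K_{X(t)}\|_*\lesssim\nu^\gamma,\qquad W\asymp\nu,\qquad\dot X=(1+O(\nu^\gamma))W.\tag{4}$$

*If $\alpha=2$, then also $W\gtrsim vf(X)$. Moreover, as $t\to\infty$,*

$$\mathcal J[y_t]=Z(t)+o(1),\qquad Z(t):=\frac{v\,g(t)f(X(t))}{W(t)^\beta}.\tag{5}$$

The proof is in Appendix C. By (4), the kink keeps its shape and $X(t)\to\infty$. Equation (5) balances the memory drag $W^\beta\mathcal J[y_t]$ against the push $vgf(X)$ from the launch site.

### 3.3. The memory force

To extract sharp laws from (5), we compare $y_t$ with the solutions of $y'=e^{by}$, $y(0)=0$. These are

$$y_b(\sigma)=-b^{-1}\log(1-b\sigma)\quad(b\sigma<1),\qquad y_b(\sigma)=\infty\quad(b\sigma\ge1),$$

with $y_0(\sigma)=\sigma$. Put $J(b)=\mathcal J[y_b]$.

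The integrand of $J(b)$ is bounded by a multiple of $\min(\sigma^2,\sigma)\mu$, locally uniformly in $b$. Hence $J$ is continuous and strictly decreasing. Since $\mu$ is not integrable at $0$, monotone convergence gives

$$J(b)\le\mathcal J[\min(y_b,1)]\longrightarrow-\infty\qquad(b\to\infty).\tag{6}$$

Integration by parts gives $J(b)=\int_0^\infty\big(1-\tfrac{d}{d\sigma}\Phi(y_b)\big)k\,d\sigma$. For $b=0$ we use Plancherel's theorem and $\int_0^\infty(1-\cos p\sigma)k\,d\sigma=|p|^\gamma\cos(\pi\gamma/2)$ to obtain

$$\kappa:=J(0)=\frac{\sin(\pi\beta/2)}{m}\,\big\|(-\partial_x^2)^{\gamma/4}K'\big\|^2>0.\tag{7}$$

So a steadily moving kink feels a drag, while one that decelerates too quickly is pushed forward.

**Lemma 3.** *In the setting of Theorem 2, let $B\in C^1[0,\infty)$ be positive. Put $R=W/B$, $\overline R=\limsup R$ and $\underline R=\liminf R$.*

*(a) Suppose that $-\dot B/(BW)\to b$.*

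- *If $\overline R>0$, there are $t_n\to\infty$ with $R(t_n)\to\overline R$ and $J(b)\le\liminf Z(t_n)$.*
- *If $\underline R<\infty$, there are $t_n\to\infty$ with $R(t_n)\to\underline R$ and $J(b)\ge\limsup Z(t_n)$.*

*(b) If $\alpha=2$ and $B=1/(1+t)$, the two conclusions hold with $b=1/\overline R$ and $b=1/\underline R$, respectively.*

*Proof.* Choose $r_n\to\infty$ with $R(r_n)\to\overline R$, and set $\delta_n=\xi(r_n)^{-1/2}$. Let $t_n$ maximize $Re^{\delta_n\xi}$ on $[0,r_n]$. Then $R(t_n)\ge R(r_n)$, and the maximum tends to infinity. Hence $t_n\to\infty$ and $R(t_n)\to\overline R$. For $y=y_{t_n}$ and $s=t_n-\sigma/W(t_n)\ge0$,

$$y'(\sigma)=\frac{W(s)}{W(t_n)}\le e^{\delta_ny}\frac{B(s)}{B(t_n)}.\tag{8}$$

In case (a), fix $N,\varepsilon>0$. The times $s$ at which $y\le N$ tend to infinity with $n$. For large $n$, (8) therefore gives $y'\le e^{(b+\varepsilon)y}$ as long as $y\le N$.

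In case (b), $B(s)/B(t_n)=(1-\sigma/R(t_n))^{-1}$. Integrating (8) gives $(1-e^{-\delta_ny})/\delta_n\le y_{1/R(t_n)}$.

In both cases $\limsup_ny_{t_n}\le y_b$ pointwise, and $y_{t_n}\le\sigma+C\sigma^2$ on a fixed neighborhood of $0$. The integrands of $\mathcal J[y_{t_n}]$ are thus at least $-C\min(\sigma^2,1)\mu$. Fatou's lemma and (5) give the first conclusion.

For the second, take $R(r_n)\to\underline R$ and minimize $Re^{-\delta_n\xi}$. The minimum tends to zero, so $t_n\to\infty$ and $R(t_n)\to\underline R$. Inequality (8) is reversed, with $-\delta_n$ in place of $\delta_n$. In case (a) this gives $y\ge\min(y_{b-\varepsilon},N)$. In case (b) it gives $(e^{\delta_ny}-1)/\delta_n\ge y_{1/R(t_n)}$ for $\sigma\le t_nW(t_n)$, a range that exhausts $[0,\underline R)$.

Since $y$ is nondecreasing, $\liminf_ny_{t_n}\ge y_b$ everywhere. The integrands are now at most $C\min(\sigma^2,\sigma)\mu$, and Fatou's lemma applies again. ∎

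## 4. Caputo Derivative in Time, Laplacian in Space

For $\alpha=2$ we have $m=8$ and $c(z)=z/\sinh z$. The substitution $\sigma=a(1-r)$ yields $J(1/a)=g(a)\,\mathcal I_\beta(a)$, where

$$\mathcal I_\beta(a)=1-(\beta-1)\int_0^1\left(\frac{2a\,r^{a-1}\log(1/r)}{1-r^{2a}}-1\right)\frac{dr}{(1-r)^\beta}.\tag{9}$$

By section 3.3, $\mathcal I_\beta$ has exactly one zero $a_*(\beta)>0$. Moreover, $a_*>1$ if and only if $\mathcal I_\beta(1)<0$.

Expanding the integrand at $a=1$ in powers of $1-r$, we find

$$\mathcal I_\beta(1)=1-\gamma\sum_{n\ge1}\frac{h_n}{n-\gamma},\qquad h_0=1,\quad h_n=\frac{h_{n-1}}2+\frac1{n+1}.$$

Thus $\mathcal I_\beta(1)$ decreases strictly from $1$ to $-\infty$ as $\beta$ runs over $(1,2)$. We call its zero $\beta_c$.

The coefficients $h_1,\dots,h_4$ are $1,\frac56,\frac23,\frac8{15}$, and induction gives $h_n\le2/(n-1)$ for $n\ge4$. At $\gamma=\frac13$ the sum is therefore at most $\frac94+\frac8{11}<3$. At $\gamma=\frac25$ its first four terms already exceed $\frac52$. Hence

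$$4/3<\beta_c<7/5.$$

**Theorem 4.** *Let $\alpha=2$, with data as in Theorem 2. Then*

$$t\dot X(t)\to a(\beta),\qquad\frac{X(t)}{\log t}\to a(\beta),\qquad a(\beta)=\begin{cases}1,&\beta\le\beta_c,\\a_*(\beta)>1,&\beta>\beta_c.\end{cases}$$

*If $\beta<\beta_c$, then also $vt\,f(X(t))\to\mathcal I_\beta(1)$. Finally, $(2-\beta)a(\beta)\to1/\log2$ as $\beta\to2$.*

*Proof.* Appendix A shows that $f'/f\to-1$ at $+\infty$. So Lemma 3(a) applies to $B=f(X)$ with $b=1$, and $\underline R>0$ by Theorem 2. Since $\frac d{dt}\big(1/f(X)\big)=(1+o(1))R$,

$$\underline R\le\liminf\frac1{tf(X)}\le\limsup\frac1{tf(X)}\le\overline R.\tag{10}$$

We also have $\Gamma(1-\gamma)J(1)=\mathcal I_\beta(1)$ and

$$\Gamma(1-\gamma)Z=\frac{v}{R\,(tW)^\gamma}=\frac vR\left(\frac1{R\,tf(X)}\right)^\gamma.\tag{11}$$

Lemma 3(a), with (10) and (11), shows that

$$\underline R<\infty\quad\Longrightarrow\quad\mathcal I_\beta(1)\ge v/\underline R>0.\tag{12}$$

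Suppose $\beta\ge\beta_c$. Then (12) forces $R\to\infty$. Since $tW\asymp1$ for large $t$, (11) gives $Z\to0$. Lemma 3(b) now yields

$$J(1/\limsup tW)\le0\le J(1/\liminf tW).$$

As $J$ is strictly decreasing, $tW\to a_*$.

Suppose $\beta<\beta_c$. If $\overline R$ were infinite, Lemma 3(a) and (11) would give $J(1)\le0$, which is false. So $\overline R$ is finite, and Lemma 3(a) with (10) and (11) gives $\mathcal I_\beta(1)\le v/\overline R$. Together with (12), this means $R\to v/\mathcal I_\beta(1)$. By (10), $vtf(X)\to\mathcal I_\beta(1)$ and $tW=R\,tf(X)\to1$.

In both cases $\dot X\sim W$, which proves the limits for $t\dot X$ and $X/\log t$.

For the last claim let $\varepsilon=2-\beta\to0$, so that $\mu=(2+o(1))\varepsilon\sigma^{-1-\beta}$. The Fourier transform of $K'$ is $2\pi\operatorname{sech}(\pi p/2)$, so (7) gives $\kappa\sim\varepsilon\log2$. Take $b=\varepsilon b_0$ with $b_0>0$ fixed, and write

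$$J(0)-J(b)=\int_0^\infty[\Phi(y_b)-\Phi(\sigma)]\mu\,d\sigma.$$

On $\sigma\le1$ the bracket is $b\sigma^2/2+O(b\sigma^3)$, which contributes $b+o(\varepsilon)$. The range $\sigma\ge1$ contributes $o(\varepsilon)$ by dominated convergence. Thus $J(\varepsilon b_0)/\varepsilon\to\log2-b_0$, and the zero $1/a_*$ of $J$ is asymptotic to $\varepsilon\log2$. ∎

Below $\beta_c$, the kink is driven by the push from its launch site. For the kicked kink $f(X)=X/\sinh X$, and the theorem gives

$$X(t)=\log t+\log\log t+\log\frac{2v}{\mathcal I_\beta(1)}+o(1).$$

Above $\beta_c$ that push becomes negligible, and the kink follows the path along which its memory force vanishes.

We add a heuristic comparison with [5], which is not part of the proofs. If the velocity were close to $v/(1+vt/a)$ at all times, its inverse halving time would be $v/a$. For $v=0.2$ and $\beta$ near $2$ this is about $0.139\,(2-\beta)$. The fit reported in [5] gives about $0.153\,(2-\beta)$.

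## 5. Caputo Derivative in Time, Riesz Derivative of Order $\alpha<2$ in Space

When $\alpha<2$, the algebraic tail keeps the kink in contact with its launch site, and the drift is much faster.

**Theorem 5.** *Let $1<\alpha<2$, with data as in Theorem 2. Suppose that $\psi/K'$ has a limit $\psi_\infty$ at $+\infty$. Then*

$$X(t)\sim(Dvt)^{1/(1+\alpha+\beta)},\qquad\dot X(t)\sim\frac{X(t)}{(1+\alpha+\beta)\,t},$$

*where*

$$D=\frac{(1+\alpha+\beta)^\beta f_\infty}{\kappa\,\Gamma(2-\beta)},\qquad f_\infty=\frac{2\Gamma(1+\alpha)\sin(\pi\alpha/2)}{m}\Big(\int_{\mathbb R}\psi+2\pi\psi_\infty\Big).$$

For the kicked kink, the last factor in parentheses equals $4\pi$.

*Proof.* Appendix A shows that $f(X)\sim f_\infty X^{-1-\alpha}$. Apply Lemma 3(a) to $B=(1+X)^{-\alpha-\beta}$, for which $b=0$. By (4), $0<\underline R\le\overline R<\infty$.

Since $\frac d{dt}(\theta X^{1/\theta})=(1+o(1))R$, all limit points of $\theta X^{1/\theta}/t$ lie in $[\underline R,\overline R]$. The identity $\beta(\alpha+\beta)-1-\alpha=\gamma/\theta$ gives

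$$Z=(1+o(1))\frac{Q}{R}\left(\frac{\theta X^{1/\theta}}{tR}\right)^\gamma,\qquad Q=\frac{vf_\infty}{\theta^\gamma\,\Gamma(1-\gamma)}.$$

The two conclusions of Lemma 3(a) now imply $Q/\underline R\le\kappa\le Q/\overline R$. Therefore $R\to Q/\kappa$, and $\frac d{dt}X^{1/\theta}\to Q/(\kappa\theta)=Dv$. Both claims follow. ∎

## 6. Conclusions & Future Challenges

We have shown that the Caputo derivative slows a kink down, as observed in [5], but does not bring it to rest when $1<\alpha\le2$. A slow kink travels arbitrarily far, with an algebraically decaying velocity. Its drift is logarithmic for the Laplacian, with a change of mechanism at $\beta_c$, and follows a power law for $\alpha<2$.

Several questions remain. Theorem 1 holds at every speed, but the sharp laws are proved only below a threshold $v_*$ that we have not estimated. All our results concern the whole line, whereas simulations use finite domains.

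The case $\alpha>2$ is also open. The proof of Theorem 1 applies there whenever $K'\in H^\infty$ and zero is a simple isolated eigenvalue at the bottom of the linearized spectrum. Under that assumption, a kink can stop only at a zero of $Y\mapsto\langle u_1,K_Y'\rangle$. The non-monotonic tails found in [5] allow such zeros, and we conjecture that slow kinks do stop at one of them.

## Appendix A: Static kinks and linear estimates

**Tails.** Let $G$ be the kernel of $(A+1)^{-1}$. For $\alpha=2$ it is $e^{-|x|}/2$. For $\alpha<2$, rotating the Fourier contour gives

$$G(x)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\frac{r^\alpha e^{-r|x|}\,dr}{|1+r^\alpha e^{i\pi\alpha/2}|^2}\sim\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi|x|^{1+\alpha}}.$$

In both cases $0<G\lesssim K'$. Differentiating the static equation gives $K'=G*[(1-\cos K)K']$, and iteration shows that $K'\in H^\infty$.

Since $K'$ is even, $mzc(z)=2\,(xK')*K'$. Differentiating this and using $xK'\in L^2$, we get $|c'(z)|\lesssim(1+|z|)^{-1}$.

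Now let $\alpha<2$. Suppose that $|p_i|\lesssim(1+|x|)^{-1-\alpha}$ and $x^{1+\alpha}p_i\to l_i$ at $+\infty$, for $i=1,2$. Splitting the convolution at $x/2$ and using dominated convergence gives

$$x^{1+\alpha}(p_1*p_2)\to l_1\int p_2+l_2\int p_1.$$

The function $(1-\cos K)K'$ has integral $2\pi$ and decays like $|x|^{-1-3\alpha}$. Hence $K'\sim2\Gamma(1+\alpha)\sin(\pi\alpha/2)|x|^{-1-\alpha}$; compare [7]. Applying the same rule to $mf=\psi*K'$ gives $f\sim f_\infty X^{-1-\alpha}$ under the hypothesis of Theorem 5. For small $v$, (3) gives $\psi\gtrsim1$ on $[-1,1]$, so in any case $f\asymp(1+X)^{-1-\alpha}$ for $X\ge0$.

For $\alpha=2$, write $f(X)=e^{-X}\ell(X)$. Then

$$\ell(X)=\frac12\int\frac{\psi e^x\,dx}{1+e^{2(x-X)}},\qquad\ell'(X)=\frac14\int\psi e^x\operatorname{sech}^2(x-X)\,dx\in[0,2\Lambda],$$

and $\ell(0)=1+O(v)$. If $\ell$ is unbounded, then $\ell'/\ell\to0$. If $\ell$ is bounded, then $\psi e^x\in L^1$ and $\ell'\to0$. Either way $f'/f\to-1$. The bounds on $\ell'$ also give $f(X)\lesssim(1+X-Y)e^{Y-X}f(Y)$ for $0\le Y\le X$.

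Define $H(X)=(1+X)^{1/\theta}$ if $\alpha<2$, and $H(X)=\max_{[0,X]}f(0)/f$ if $\alpha=2$. In both cases $H$ is continuous and nondecreasing, and

$$H(0)=1,\qquad f\asymp H^{\theta\beta-1},\qquad\int_0^XH^{1-\theta}\lesssim H(X).\tag{A1}$$

**Spectrum.** Let $L_Y=A+\cos K_Y$, and let $P_Y$ be the orthogonal projection onto $\{K_Y'\}^\perp$. The essential spectrum of $L_Y$ is $[1,\infty)$, and $L_YK_Y'=0$ with $K_Y'>0$. The semigroup $e^{-tL_Y}$ improves positivity, so zero is the lowest eigenvalue and is simple [15, §XIII.12]. Hence $\langle L_Y\phi,\phi\rangle\asymp\|\phi\|_*^2$ on the range of $P_Y$.

We also need a weighted estimate. With $\rho=(K_Y')^{1/2}$,

$$\|\rho\phi\|\lesssim\|\rho L_Y\phi\|+|\langle\phi,K_Y'\rangle|.\tag{A2}$$

To prove it, take $Y=0$ and $\phi_1=G*L_0\phi$. We have $\rho(x)\rho(x-y)\lesssim\rho(y)$, and $G/\rho\lesssim\rho\in L^1$ because $\alpha>1$. Young's inequality then gives $\|\rho\phi_1\|\lesssim\|\rho L_0\phi\|$.

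Next, $L_0(\phi-\phi_1)=(1-\cos K)\phi_1$ and $1-\cos K\lesssim\rho$. The spectral gap gives $\|\phi-\phi_1\|\lesssim\|\rho\phi_1\|+|\langle\phi,K'\rangle|$, and (A2) follows.

**Evolution.** Let $E_{\beta,j}(z)=\sum_nz^n/\Gamma(\beta n+j)$. For $x\ge0$, the expansions in [1, Theorems 1.4 and 1.6] give

$$|E_{\beta,j}(-x)|\le C_j(1+x)^{-1},\qquad|E_{\beta,\beta}(-x)|\lesssim(1+x)^{-2}.\tag{A3}$$

Duhamel's formula for $A+1$ turns (1) into a Volterra equation for $u-K$. Its kernel is $O(t^{\beta-1})$ on each $H^j$, with derivative $O(t^{\beta-2})$. The nonlinearity is globally Lipschitz on $L^2$ and locally Lipschitz on $H^j$. It grows linearly in $H^j$ once the $H^{j-1}$ norm is bounded.

Contraction and Gronwall's inequality therefore give a unique solution with $u-K\in C^1([0,\infty);H^j)$ for every $j$; compare [8]. Since $u_t-u_1$ is a fractional integral of the $C^1$ function $-Au-\sin u$, the function $u_t$ is $C^1$ for $t>0$, and (2) holds.

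For a *fixed* $Y$, the function $\phi=u-K_Y$ satisfies

$$\partial_t^\beta\phi+L_Y\phi=-N_Y(\phi),\qquad N_Y(\phi)=\sin(K_Y+\phi)-\sin K_Y-\phi\cos K_Y,$$

with $|N_Y(\phi)|\le\min(\phi^2,2|\phi|)$. With $S(t)=t^{\beta-1}E_{\beta,\beta}(-t^\beta L_Y)P_Y$,

$$P_Y\phi(t)=E_{\beta,1}(-t^\beta L_Y)P_Y\phi(0)+tE_{\beta,2}(-t^\beta L_Y)P_Yu_1-\int_0^tS(t-s)N_Y(\phi(s))\,ds.$$

Differentiating in $t$ gives

$$P_Yu_t(t)=E_{\beta,1}(-t^\beta L_Y)P_Yu_1-S(t)(Au_0+\sin u_0)-\int_0^tS(t-s)\big[(\cos u-\cos K_Y)u_t\big](s)\,ds.$$

By (A3) and the spectral gap, $S(t)$ has norm $O((1+t)^{-1-\beta})$ on $L^2$. From $L^2$ to $H^{\alpha/2}$ it has norm $O(\omega(t))$, where $\omega(t)=\min(t^{\beta/2-1},t^{-1-\beta})$. Consequently,

$$\|P_Y\phi(t)\|_*\lesssim\frac{\|\phi(0)\|_*}{(1+t)^\beta}+\frac{\|u_1\|_*}{(1+t)^\gamma}+\int_0^t\omega(t-s)\min\big(\|\phi(s)\|_*^2,\|\phi(s)\|_*\big)\,ds,\tag{A4}$$

$$\|P_Yu_t(t)\|\lesssim\frac{\|P_Yu_1\|+\|Au_0+\sin u_0\|}{(1+t)^\beta}+\int_0^t\frac{\min(1,\|\phi(s)\|_*)\,\|u_t(s)\|}{(1+t-s)^{1+\beta}}\,ds.\tag{A5}$$

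Both bounds are uniform in $Y$, so at each time $t$ we may choose $Y=X(t)$.

## Appendix B: Proof of Theorem 1

In this appendix, constants may depend on the solution. By translation we take $Y=0$. Put $z=\langle u-K,K'\rangle/m$, so that $z\to0$.

For large $t$, define $X(t)$ by $\Phi(X)=-z$, and set $X=0$ at earlier times. Let $w=u-K_X$. Then $X\to0$ and $\|w\|_*\to0$. For large $t$ we have $w\perp K'$, and therefore $\|w\|_*\lesssim\|P_Xw\|_*$.

Since $L_XK'=(\cos K_X-\cos K)K'$, the function $F=\partial_t^\beta z=-\langle L_Xw+N_X(w),K'\rangle/m$ satisfies

$$|F|\lesssim(|X|+\|w\|_*)\|w\|_*.\tag{B1}$$

We claim that $M(t)=1+\sup_{s\le t}(1+s)^\gamma\|w(s)\|_*$ is bounded. Fix a large $t$ and put $\lambda=M(t)(1+t)^{-\gamma}$. Solving $\partial_s^\beta z+\lambda z=F+\lambda z$ and differentiating, we get

$$\dot z(s)=-\lambda s^{\beta-1}E_{\beta,\beta}(-\lambda s^\beta)z(0)+E_{\beta,1}(-\lambda s^\beta)\dot z(0)+\int_0^s\tau^{\beta-2}E_{\beta,\beta-1}(-\lambda\tau^\beta)(F+\lambda z)(s-\tau)\,d\tau.$$

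Let $s\in[t/2,t]$. We estimate the terms using (A3) and (B1).

- The first two terms are $O(1/t)$, since $\lambda s^\beta\gtrsim t$.
- Where $s-\tau\le t/4$, the kernel is $O(1/(\lambda t^2))$. As $\int_0^t|F+\lambda z|\lesssim\lambda t$, this part is $O(1/t)$.
- Elsewhere $F+\lambda z=o(\lambda)$, and the kernel has $L^1$ norm $O(\lambda^{-\gamma/\beta})$. This part is $o(\lambda^{1/\beta})$.

Since $1/t=o(\lambda^{1/\beta})$, we conclude that

$$|X(t)-X(s)|\le o(1)\min\big(1,\lambda^{1/\beta}(t-s)\big),\qquad t/2\le s\le t.$$

Now apply (A4) with $Y=X(t)$. The range $s\le t/2$ contributes $O(t^{-\beta})$. On the rest, $\|\phi(s)\|_*^2\lesssim o(\lambda)+|X(t)-X(s)|^2$. Because $\int_0^\infty\tau^{-1-\beta}\min(1,\lambda^{2/\beta}\tau^2)\,d\tau\lesssim\lambda$, we obtain $\|w(t)\|_*\le Ct^{-\gamma}+o(\lambda)$.

Thus $(1+t)^\gamma\|w(t)\|_*\le C+M(t)/2$ for large $t$. Taking suprema proves the claim.

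By (B1), it follows that $F=o(t^{-\gamma})$. Therefore

$$z(t)=z(0)+t\dot z(0)+\frac1{\Gamma(\beta)}\int_0^t(t-s)^\gamma F(s)\,ds=t\dot z(0)+o(t).$$

Since $z$ is bounded, $\langle u_1,K'\rangle=m\dot z(0)=0$. The last assertion of the theorem follows from $K_Y'>0$. ∎

## Appendix C: Proof of Theorem 2

### C.1. Barriers for the velocity

Let $W>0$ be continuous on $[0,T]$ and $C^1$ on $(0,T]$. Define

$$\mathcal M(t)=g(t)W(t)+\int_0^t\big[W(t)-c(\xi(t)-\xi(s))W(s)\big]k(t-s)\,ds.\tag{C1}$$

Extend $W$ by zero to negative times, so that the first term becomes the integral over $s<0$. With $\tau=t-s$, the bracket is the $\tau$-derivative of $\tau W(t)-\Phi(\xi(t)-\xi(t-\tau))$. Integrating by parts and rescaling gives

$$\mathcal M(t)=W(t)^\beta\mathcal J[y_t].\tag{C2}$$

**Lemma 6.** *There are $C_0\ge2$ and $\delta_0\in(0,1]$, depending only on $\alpha,\beta,\Lambda$, with the following property. Suppose that $X(0)=0$, that $v/2\le W(0)\le2v$, and that on $(0,T]$*

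$$\frac W2\le\dot X\le2W,\qquad\frac\nu{2C_0}\le W\le2C_0\nu,\qquad|\mathcal M-vgf(X)|\le\frac12vgf(X)+\delta_0\nu^\beta.$$

*Then*

$$\nu/C_0\le W\le C_0\nu,\qquad W\gtrsim vH(X)^{\theta-1},\qquad f(X)\lesssim(1+vt)^{\theta\beta-1}.$$

*Proof.* Rescaling time, we may take $v=1$. The constants $\lambda_1,\lambda_3<1/2$ and $\lambda_2>2$ below do not depend on $C_0$. They determine $C_0$, and $\delta_0$ is chosen last.

*Step 1: $W>\lambda_1H(X)^{\theta-1}$.* Suppose that equality first occurs at time $t$. Then $W(s)\ge W(t)$ for $s\le t$, so $y_t(\sigma)\ge\min(\sigma,tW)$. Using $c\le1$ in (C2),

$$\mathcal M\le W^\beta\Big(\kappa+\int_{tW}^\infty(\sigma-tW)\mu\,d\sigma\Big)=\kappa W^\beta+gW.$$

Integrating $\dot X\ge\lambda_1H^{\theta-1}/2$ and using (A1) gives $\lambda_1t\lesssim H$. Hence $tW\lesssim H^\theta$, and

$$\mathcal M\lesssim gW\big(1+(tW)^\gamma\big)\lesssim\lambda_1gH^{\theta\beta-1}\asymp\lambda_1gf.$$

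Fix $\lambda_1$ so small that $\mathcal M\le gf/4$. The hypothesis then gives $gf\le4\delta_0\nu^\beta$.

On the other hand, $W\ge\nu/(2C_0)$ implies $H\le(2C_0\lambda_1)^{1/(1-\theta)}(1+t)$. So $gf/\nu^\beta$ is bounded below by a positive constant depending on $C_0$. This is a contradiction if $\delta_0$ is small.

The barrier therefore holds on $[0,T]$. The same integration now gives $H\gtrsim1+t$, and so $f\lesssim(1+t)^{\theta\beta-1}$.

*Step 2: $W<\lambda_2\nu$.* Suppose that equality first occurs at time $t$.

If $t\le(1-\gamma)/4$, we use $c\le1$ and $|\nu'|\le1$ in (C1) to get

$$\mathcal M\ge gW-\lambda_2\int_0^t\tau k(\tau)\,d\tau=gW-\lambda_2\frac{\gamma t}{1-\gamma}g\ge\frac{\lambda_2g}4.$$

The hypothesis gives $\mathcal M\lesssim g$, which is a contradiction for large $\lambda_2$.

If $t\ge(1-\gamma)/4$, then $W(s)/W(t)\le(1+t)/(1+s)$ and $(1+t)W(t)\ge\lambda_2$. Hence $y_t\le y_{1/\lambda_2}$, and $\mathcal M\ge J(1/\lambda_2)\lambda_2^\beta\nu^\beta$. Step 1 and the hypothesis give $\mathcal M\lesssim\nu^\beta$. Since $J(0)>0$, this is again a contradiction for large $\lambda_2$.

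*Step 3: $W>\lambda_3\nu$.* If $\alpha<2$, Step 2 gives $H\lesssim1+t$, and the claim follows from Step 1.

Let $\alpha=2$, and suppose that equality first occurs at time $t$. If $\xi(t)\le1$, then $X\le2$ and Step 1 gives $W\gtrsim\lambda_1$. This is impossible for small $\lambda_3$.

Otherwise, $W(s)/W(t)\ge(1+t)/(1+s)$ implies $y_t\ge\min(y_{1/\lambda_3},1)$. By (6), $\mathcal M\le-\lambda_3^\beta\nu^\beta$ for small $\lambda_3$. This contradicts $\mathcal M\ge-\delta_0\nu^\beta$ once $\delta_0<\lambda_3^\beta$. ∎

### C.2. Control of the field

Write $w=u-K_X$ and $q=P_Xu_t$, so that $u_t=-WK_X'+q$. The implicit function theorem continues $X$ as a $C^1$ function as long as $w$ is small. Consider an interval $[0,T]$ on which

$$\|w\|_*\le\nu^{\gamma/2},\qquad\|q\|\le\nu,\qquad\nu/(2C_0)\le W\le2C_0\nu.\tag{C3}$$

By (3), these bounds hold strictly at $t=0$ for small $v$, and $W(0)=v(1+O(v))$. We shall improve each of them.

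Differentiating the orthogonality condition gives

$$W=\dot X\big(1-\langle w,K_X''\rangle/m\big).\tag{C4}$$

Thus $\dot X\asymp\nu$, $\|u_t\|\lesssim\nu$, and $|X(t)-X(s)|\lesssim(t-s)\nu(s)$ for $s\le t$.

For $v\le1$ we have $v(1+t)^{-\gamma}\le\nu^\gamma$, and

$$\int_0^t(1+t-s)^{-p}\nu(s)^j\,ds\lesssim\nu(t)^j\qquad(p>1,\ 0\le j\le p).\tag{C5}$$

To see (C5), use $\nu(s)\le2\nu(t)$ for $s\ge t/2$, and $\nu(s)\le\nu(t)(1+t)/(1+s)$ otherwise. An integrable singularity of the kernel at $s=t$ does not affect the estimate.

**The remainder.** Apply (A4) with $Y=X(t)$. We have $\|\phi(0)\|_*\lesssim v(1+t)$. The minimum in the integrand is at most a constant times $\nu(s)^\gamma+(t-s)\nu(s)$. By (C5),

$$\|w\|_*\lesssim\nu^\gamma.\tag{C6}$$

Next apply (A5) with the same $Y$. The data satisfy

$$\|Au_0+\sin u_0\|\lesssim v^2,\qquad\|P_Yu_1\|\lesssim v\min(1,v(1+t))\lesssim v(1+t)\nu(t).$$

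Also $\min(1,\|\phi(s)\|_*)\lesssim(1+t-s)^\gamma\nu(s)^\gamma$. Using (C5) with $p=2$ and $j=\beta$, we obtain

$$\|q\|\lesssim\nu^\beta.\tag{C7}$$

**The remainder near the kink.** Bound (C6) is too weak to control the quadratic terms, because much of $w$ stays at the launch site. With $\rho=(K'_{X(t)})^{1/2}$, we claim that

$$\|\rho w\|\lesssim\nu+v(1+t)^{-\gamma}f(X)^{1/2}.\tag{C8}$$

For $t\le1$ this follows from $\|w\|\lesssim v$. For $t\ge1$, let $\phi(s)=u(s)-K_{X(t)}$ and $\bar\phi=\int_{t-1}^t\phi\,ds$. With $*$ now denoting convolution in time,

$$\int_{t-1}^t\partial_s^\beta u\,ds=(g*u_t)(t)-(g*u_t)(t-1)-u_1\int_{t-1}^tg.$$

The difference of the first two terms is a convolution of $u_t$ with a locally integrable kernel that decays like $\tau^{-\beta}$. By (C5), it is $O(\nu)$ in $L^2$.

On $[t-1,t]$ we have $\|\phi(s)-w(t)\|\lesssim\nu$ and $\|\phi(s)\|_\infty\lesssim\nu^\gamma$. Moreover, $\|\rho u_1\|^2\lesssim v^2f(X)$ by (3). Integrating the equation for $\phi$ over $[t-1,t]$ therefore gives

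$$\|\rho L_X\bar\phi\|\lesssim\nu+v(1+t)^{-\gamma}f(X)^{1/2}+\nu^\gamma\|\rho w\|.$$

Now apply (A2) to $\bar\phi$, noting that $\|\bar\phi-w\|\lesssim\nu$ and $w\perp K_X'$. Absorbing the last term proves (C8). It follows that

$$|\langle N_X(w),K_X'\rangle|\le\|\rho w\|^2\lesssim\nu^2+\nu^\gamma vgf(X).\tag{C9}$$

**The effective equation.** Pair (1) with $-K'_{X(t)}/m$ and use (2). This gives the exact identity

$$\mathcal M=vgf(X)+\frac{\langle N_X(w),K_X'\rangle}m+\int_0^t\mathcal R(t,s)k(t-s)\,ds,\tag{C10}$$

where

$$\mathcal R(t,s)=\big[c(X(t)-X(s))-c(\xi(t)-\xi(s))\big]W(s)-\frac{\langle q(s),K'_{X(t)}\rangle}m.$$

By (C4) and (C6), the two arguments of $c$ have ratio $1+O(\nu(s)^\gamma)$. Recall that $|c'(z)|\lesssim(1+|z|)^{-1}$ and $q(s)\perp K'_{X(s)}$. Together with (C7), these facts give

$$|\mathcal R(t,s)|\lesssim\nu(s)^\beta\min\big(1,(t-s)\nu(s)\big).$$

If $vt\le1$ or $s\ge t/2$, then $\nu(s)\le2\nu(t)$. This part of the integral in (C10) is $O(\nu(t)^{\beta+\gamma})$.

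In the remaining range, $k(t-s)\lesssim\nu(t)^\beta(1+vt)^{-\theta\beta}$. This part is at most a constant times

$$\nu(t)^\beta\int_0^{t/2}\frac{|\mathcal R(t,s)|}{(1+vt)^{\theta\beta}}\,ds.\tag{C11}$$

The integrand is $O(v^\beta(1+vs)^{-\beta})$, so (C11) is $O(v^\gamma\nu^\beta)$. Altogether,

$$|\mathcal M-vgf(X)|\lesssim v^\gamma\,vgf(X)+(v^\gamma+v^{2-\beta})\nu^\beta.$$

**Conclusion.** For small $v$, Lemma 6 applies. Together with (C6) and (C7), it strictly improves all three bounds in (C3). By continuity, they hold for all time. This proves (4), and also $W\gtrsim vf(X)$ for $\alpha=2$, by (A1).

In particular $X(t)\to\infty$, so $K'_{X(t)}\to0$ weakly in $L^2$. Hence $\mathcal R(t,s)\to0$ as $t\to\infty$ for each fixed $s$. By dominated convergence, (C11) is $o(\nu^\beta)$.

Lemma 6 gives $vgf(X)\lesssim\nu^\beta$ for $vt\ge1$, so (C9) is $o(\nu^\beta)$ as well. Dividing (C10) by $W^\beta$ and using (C2), we obtain (5). ∎
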